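# The critical Hölder exponent for ergodicity of stochastic delay equations is 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer, Mattingly and Scheutzow proved that a uniformly elliptic stochastic delay equation with Lipschitz diffusion coefficient has at most one invariant measure, and has a spectral gap if there is a Lyapunov function. Kulik and Scheutzow lowered the regularity to any Hölder exponent above 1/2. We determine the threshold. Both conclusions hold at exponent exactly 1/2 when a scale-invariant form of the Hölder constant is small. Both can fail at exponent 1/2 when that constant is large, and at every smaller exponent however small the constant is. We also show that uniqueness in law holds at exponent 1/2 for every constant, and can fail at every smaller exponent.

## 1. Introduction

Fix $r>0$, let $\mathcal C=C([-r,0],\mathbb R^d)$ with the supremum norm, and write $X_t(s)=X(t+s)$. We study
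$$dX(t)=f(X_t)\,dt+g(X_t)\,dW(t).\tag{1}$$
Throughout, $f:\mathcal C\to\mathbb R^d$ and $g:\mathcal C\to\mathbb R^{d\times m}$ are continuous and bounded on bounded sets, and $gg^{\mathsf T}\ge\Lambda^{-2}I$. Thus $g^+=g^{\mathsf T}(gg^{\mathsf T})^{-1}$ is a right inverse of $g$ with operator norm at most $\Lambda$. For matrices, $|\cdot|$ is the Frobenius norm. For $x,y\in\mathcal C$ we abbreviate
$$\Delta f=f(x)-f(y),\quad \Delta g=g(x)-g(y),\quad z=x(0)-y(0),\quad s=\|x-y\|.$$
The semigroup of the segment process $X_t$ is denoted by $P_t$. Invariant measures are always probability measures.

### Known results

Hairer, Mattingly and Scheutzow [HMS] assume $2\langle\Delta f,z\rangle^++|\Delta g|^2\le Cs^2$. They prove that (1) has at most one invariant measure, and that all transition probabilities converge weakly to it if it exists. Given a Lyapunov function, their weak Harris theorem yields a spectral gap. The abstract method was developed further in [B, KS18, BKS].

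The best result I know for general path-dependent $g$ is due to Kulik and Scheutzow [KS20]. They obtain weak well-posedness and the same ergodic conclusions under
$$\langle\Delta f,z\rangle\le Cs^{1+\alpha},\qquad |\Delta g|\le Cs^{\beta}\qquad(s\le1),\qquad \alpha>0,\quad \beta>\tfrac12 .$$
Hamaguchi and Taguchi [HT] apply this method to weak approximation and uniqueness in law under local hypotheses.

A threshold produced by this method need not be real. For the nondegenerate stochastic heat equation the analogous argument stops at $3/4$, yet Han [H] recently proved weak uniqueness for every positive exponent. For (1) with general path dependence, I know of no previous theorem or counterexample at $\beta\le 1/2$.

### New results

Each of the following conditions is required only for $s\le\delta_0$, for some $\delta_0\in(0,1]$:
$$|\Delta g|^2\le Ks,\tag{G}$$
$$\langle\Delta f,z\rangle+c\,|\Delta f|\,|z|\le C_fs^{1+\alpha},\tag{F}$$
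$$2\langle\Delta f,z\rangle^++|\Delta g|^2\le s\,\omega(s).\tag{H}$$
Here $K,C_f>0$, $\alpha,c\in(0,1]$, and $\omega$ is positive and nondecreasing.

When $d=1$, (F) is equivalent to the one-sided Hölder condition of [KS20]. When $d\ge2$ it is more restrictive. It holds for every Hölder drift, and for a Hölder drift plus $-|x(0)|^px(0)$ with $p\ge0$.

**Theorem 1 (ergodicity).** There is $\varepsilon_0=\varepsilon_0(\alpha,c)>0$, independent of the dimensions, with the following property. Assume either

* **(a)** (G) and (F), with $K\Lambda\sqrt r\le\varepsilon_0$; or
* **(b)** (H), with $\int_0^{\delta_0}\omega(s)\,ds/s<\infty$.

Then (1) is weakly well posed and has at most one invariant measure $\mu$. If $\mu$ exists, then $P_t(x,\cdot)\to\mu$ weakly for every $x$.

In case (a), suppose also that there is a continuous Lyapunov function $V$ with bounded sublevel sets. Then $\mu$ exists, the spectral gap (3) below holds for a metric $d_*(x,y)=1\wedge(\|x-y\|/\delta_*)^{\gamma/2}$, and
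$$d_*(P_t(x,\cdot),\mu)\le Ce^{-t/C}(1+V(x))^{1/2}.$$

If $|\Delta g|=o(\sqrt s)$ uniformly, the smallness condition in (a) holds automatically after decreasing $\delta_0$. Case (b) strictly contains the uniqueness and convergence theorems of [HMS] and [KS20] for (1), in every dimension.

**Theorem 2 (sharpness).** There is an absolute constant $K_0$ with the following property. For every $\varepsilon\in(0,\frac12)$ there is $g:C([-10,0],\mathbb R)\to[1-\varepsilon,1+\varepsilon]$, with $|g(x)-g(y)|^2\le K_0\|x-y\|$ for all $x,y$, such that
$$dX(t)=-X(t)\,dt+g(X_t)\,dW(t)$$
has at least two invariant measures. This equation has unique strong solutions, is Feller, has the Lyapunov function $\|x\|^2$, and $P_{20}(x,\cdot)$ has full support for every $x$.

So the smallness condition on $K\Lambda\sqrt r$, a quantity invariant under rescaling of space and time, cannot be removed. For $\beta<1/2$, the $\beta$-Hölder seminorm of this $g$ is at most $K_0^\beta(2\varepsilon)^{1-2\beta}$. Hence below $1/2$ no smallness condition suffices. We do not identify the optimal value of $\varepsilon_0$.

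**Theorem 3 (uniqueness in law).**

* **(a)** Assume (G), with any $K$, and $\langle f(x),x(0)\rangle\le C(1+\|x\|^2)$. Then (1) is weakly well posed and $P_t$ is Feller.
* **(b)** For every $\beta\in(0,\frac12)$ there is a $\beta$-Hölder $g:C([-2,0],\mathbb R)\to[\frac12,\frac32]$ for which uniqueness in law fails for $dX=g(X_t)\,dW$.

### Method

We start from the strategy of [HMS, BKS, KS20]: steer one solution towards another, and pay for the control by Girsanov's theorem. At exponent $1/2$ the cost no longer tends to zero with the distance between the solutions. Two new steps overcome this. The first is a criterion for the weak Harris theorem that tolerates a fixed probability of failure (Theorem 4). The second is a stability estimate obtained by extrapolating the Girsanov density (Proposition 6).

The counterexamples build on Scheutzow's observation [S] that the volatility of a delay equation stores information. Passing information through infinitely many scales is in the spirit of the examples of Bramson and Kalikow [BK] and of Tsirelson [T].

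## 2. Standard tools

For a bounded function $\varphi$ on a metric space, $m_\varphi$ is its modulus of continuity, $[\varphi]_\gamma$ is its $\gamma$-Hölder seminorm, and $\operatorname{osc}\varphi=\sup\varphi-\inf\varphi$.

**Compactness.** Under the growth condition
$$\langle f(x),x(0)\rangle^++|g(x)|^2\le C(1+\|x\|^2),\tag{2}$$
weak solutions exist. Families of solutions are tight if the initial data lie in a compact set, the coefficients are uniformly bounded on bounded sets, and (2) holds uniformly. If the coefficients converge uniformly on compact sets, limit points solve the limiting equation. See [KS20, §4.1]. When uniqueness in law holds, it follows as usual that the segment process is Feller and strong Markov.

Dividing the segment from $0$ to $x$ into pieces of length at most $\delta_0$ shows that (G) gives linear growth of $g$, and that (H) gives (2). Also, (F) and (G) imply (H) with $\omega(s)=K+2C_fs^\alpha$.

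**Mollification** (as in [KS20]). Let $\Pi_n$ be piecewise linear interpolation with mesh $r/n$. Let $\chi_n$ be a smooth probability density on the range of $\Pi_n$, supported in $\{\|y\|\le1/n\}$. Put $f^n(x)=\int f(\Pi_nx+y)\chi_n(y)\,dy$, and define $g^n$ in the same way. These maps are Lipschitz on bounded sets, and they converge to $f,g$ uniformly on compact sets.

The map $\Pi_n$ is a contraction that preserves $x(0)$, and the left sides of (F), (G), (H) are convex in $(\Delta f,\Delta g)$. So these conditions pass to $(f^n,g^n)$ with the same constants. Under (G) we have $|g^n-g\circ\Pi_n|\le\sqrt{K/n}$ for large $n$, so $g^n$ is eventually elliptic with constant $2\Lambda$. We write $P^n_t$ for the corresponding semigroup.

**Girsanov's theorem** (see the appendix of [BKS]). Suppose the coefficients are Lipschitz on bounded sets and satisfy (2). Let $Y$ solve (1) on $[0,T]$ with $dW$ replaced by $dW+\eta\,dt$, and put $J=\mathbb E\int_0^T|\eta|^2dt$. The relative entropy of the law of $Y$ with respect to the law of the true solution is at most $J/2$. Hence the probabilities of any event under the two laws differ by at most $\sqrt J/2$. Moreover, an event that is almost sure for $Y$ has probability at least $e^{-J/2}$ for the true solution.

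**The weak Harris theorem** [HMS, Theorem 4.8 and Corollary 4.11]. A metric $d_*\le1$ is extended to measures as a Wasserstein distance. It is *contracting* for a kernel $P$ if, for some $\theta<1$, we have $d_*(P(x,\cdot),P(y,\cdot))\le\theta d_*(x,y)$ whenever $d_*(x,y)<1$. A set $A$ is *$d_*$-small* if $\sup_{x,y\in A}d_*(P(x,\cdot),P(y,\cdot))<1$. A *Lyapunov function* is a function $V\ge0$ with $P_tV\le C_Ve^{-c_Vt}V+K_V$ for positive constants $C_V,c_V,K_V$.

Let $P_t$ be a Feller semigroup on a Polish space with a continuous Lyapunov function $V$. Let $d_*$ be a complete compatible metric that is contracting for some $P_{t_*}$, and suppose that $\{V\le4K_V\}$ is $d_*$-small for $P_{t_*}$. The theorem says that there is a unique invariant measure, and that for some $t_1>0$,
$$\tilde d(\nu P_{t_1},\nu'P_{t_1})\le\tfrac12\tilde d(\nu,\nu'),\qquad \tilde d(x,y)=\sqrt{d_*(x,y)(1+V(x)+V(y))},\tag{3}$$
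for all probability measures $\nu,\nu'$.

## 3. Contraction with a fixed probability of failure

**Theorem 4.** Let $P$ be a Markov kernel on a complete separable metric space $(E,\varrho)$. Let $\gamma\in(0,1]$, $B\ge1$ and $C<\infty$, and put $\kappa=16^{-2/\gamma}$. Suppose that whenever $\delta=\varrho(x,y)$ is sufficiently small, every bounded uniformly continuous $\varphi$ satisfies

* **(i)** $|P\varphi(x)-P\varphi(y)|\le\delta^\gamma\big(B[\varphi]_\gamma+C\operatorname{osc}\varphi\big)$,
* **(ii)** $|P\varphi(x)-P\varphi(y)|\le m_\varphi(\kappa\delta)+\frac1{16B}\operatorname{osc}\varphi$.

Then $d_*=1\wedge(\varrho/\delta_*)^{\gamma/2}$ is contracting for $P$ for all small $\delta_*$.

*Proof.* Put $a=\gamma/2$. Take $\delta_*$ so small that (i) and (ii) apply for $\delta<\delta_*$, and $C\delta_*^\gamma\le1/8$. Let $0<\delta=\varrho(x,y)<\delta_*$, and let $\varphi$ be 1-Lipschitz for $(\varrho\wedge\delta_*)^a$. By Kantorovich duality it suffices to prove $|P\varphi(x)-P\varphi(y)|\le\delta^a/2$.

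Split $\varphi$ as in real interpolation, using
$$\psi(v)=\inf_{v'}\Big\{\varphi(v')+\frac{\varrho(v,v')^\gamma}{8B\delta^a}\Big\}.$$
Then $[\psi]_\gamma\le(8B\delta^a)^{-1}$ and $\operatorname{osc}\psi\le\delta_*^a$. So (i) gives $|P\psi(x)-P\psi(y)|\le\delta^a/4$. Furthermore,
$$0\le\varphi-\psi\le\sup_{t\ge0}\Big(t-\frac{t^2}{8B\delta^a}\Big)=2B\delta^a,\qquad m_{\varphi-\psi}(\kappa\delta)\le2(\kappa\delta)^a=\frac{\delta^a}8 .$$
So (ii) bounds the contribution of $\varphi-\psi$ by $\delta^a/4$. ∎

## 4. A control with no logarithmic loss

**Lemma 5.** Let $A>0$, and let $\rho:[0,T]\to(0,\infty)$ be continuous and piecewise linear. Put
$$U(t,z)=-\log\big(1-|z|^2/\rho(t)^2\big),\qquad u(t,z)=2A\nabla U-(\rho'/\rho)z.$$
Suppose that $|Z(0)|\le\rho(0)/2$ and that, as long as $|Z|<\rho$,
$$dZ=(b-u(t,Z))\,dt+\Sigma\,dW,\qquad 2\langle Z,b\rangle^++|\Sigma|^2\le A .$$
Then almost surely $|Z|<\rho$ on $[0,T]$, and
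$$\mathbb E\int_0^T|u|^2dt\le8A^2\int_0^T\rho^{-2}dt+8A+2\int_0^T\rho'^2dt .$$

*Proof.* With $k=2/(\rho^2-|z|^2)$ we have
$$\nabla U=kz,\quad D^2U=kI+\nabla U\otimes\nabla U,\quad \partial_tU=-(\rho'/\rho)\langle z,\nabla U\rangle,\quad k\le2\rho^{-2}+\tfrac12|\nabla U|^2 .$$
By Itô's formula, the drift of $U(t,Z)$ is at most
$$\tfrac A2\big(k+|\nabla U|^2\big)-2A|\nabla U|^2\le A\rho^{-2}-A|\nabla U|^2.$$
Stop when $U$ reaches $j$. Since $U\ge0$ and $U(0,Z(0))\le1$, this happens before $T$ with probability $O(1/j)$. Letting $j\to\infty$ proves the first claim and gives $\mathbb E\int|\nabla U|^2\le\int\rho^{-2}+1/A$. Finally, $|u|^2\le8A^2|\nabla U|^2+2\rho'^2$. ∎

The same proof applies up to any stopping time bounded by $T$. In our applications the controlled equations are locally Lipschitz while $|Z|<\rho$, so the lemma also gives their solvability on the whole time interval.

## 5. Stability at the critical exponent

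Until the end of the proof of Proposition 6, assume that $f,g$ are Lipschitz on bounded sets, satisfy (F) and (G), and are elliptic with constant $2\Lambda$. No estimate will depend on the Lipschitz constants. Put
$$\ell=4+2/c,\qquad L=\max(256\ell,\ \ell^2,\ 16^{2/\alpha}),\qquad \varepsilon_1=1/(4000\ell),$$
and define $\gamma\in(0,1)$ by $L^\gamma=3/2$. Fix $T$ with $K\Lambda\sqrt T\le\varepsilon_1$.

A *$\delta$-solution* is a continuous adapted process $X$, on any filtered probability space carrying a Brownian motion $W$, together with an $\mathcal F_0$-measurable horizon $H\in[0,T]$, such that for $t\le H$
$$X(t)=X(0)+\int_0^t(f(X_s)+e(s))\,ds+\int_0^t\sigma(s)\,dW(s)+\zeta(t).$$
Here $e$ and $\sigma$ are progressive, $\zeta$ is continuous and adapted with $\zeta(0)=0$, and
$$|e|\le\delta^{\alpha/2},\qquad|\sigma(t)-g(X_t)|^2\le K\delta,\qquad|\zeta|\le\delta .$$
The initial segment may be random. For a fixed bounded $\gamma$-Hölder function $\varphi$, define
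$$\Phi(\delta)=\sup\big|\mathbb E[\varphi(X_H)-P_H\varphi(X_0)]\big|,$$
where the supremum is over all $\delta$-solutions. The function $\Phi$ is nondecreasing and at most $\operatorname{osc}\varphi$.

**Proposition 6.** There are $\delta_1>0$ and $C$, depending only on $\alpha,c,C_f,\delta_0,K,\Lambda,T$, such that for all $\delta>0$
$$\Phi(\delta)\le\delta^\gamma\big(6[\varphi]_\gamma+\delta_1^{-\gamma}\operatorname{osc}\varphi\big),\tag{4}$$
and, for $\|x-y\|\le\delta\le\delta_1$,
$$|P_T\varphi(x)-P_T\varphi(y)|\le\delta^\gamma\big(11[\varphi]_\gamma+C\operatorname{osc}\varphi\big).\tag{5}$$

*Proof.* Each step below holds for all $\delta$ that are sufficiently small in terms of the listed constants. Put $\lambda=\delta^{\alpha/2-1}/(\ell-2)$.

**Step 1: controlling the drift.** Suppose that continuous paths $X,Y$ and a $C^1$ path $R$ satisfy $\|X_0-Y_0\|\le\delta$, $|R(0)|\le\delta$, and
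$$|X(t)-Y(t)-R(t)|\le2\delta,\qquad R'=f(X_t)-f(Y_t)-\lambda R .$$
We claim that
$$\|X_t-Y_t\|\le\ell\delta,\qquad|\lambda R|\le\delta^{\alpha/2}.\tag{6}$$
It suffices to show that $|R|<(\ell-2)\delta$. At a first time of equality, $z=X(t)-Y(t)$ satisfies $|z|\ge2\delta/c$, so $|z-R|\le c|z|$. Then (F) gives
$$\langle R,R'\rangle\le C_f(\ell\delta)^{1+\alpha}-(\ell-2)\delta^{1+\alpha/2}<0,$$
which is impossible at such a time.

**Step 2: changing the initial condition.** Let $\|x-y\|\le\delta$, and let $X$ solve (1) from $x$. Define $Y$, started from $y$, by
$$dY=\big(f(Y_t)+\lambda(X(t)-Y(t))\big)dt+g(X_t)\,dW.$$
By (6) with $R=X-Y$, the process $Y$ is an $\ell\delta$-solution. Hence
$$|P_t\varphi(x)-P_t\varphi(y)|\le m_\varphi(\ell\delta)+\Phi(\ell\delta),\qquad t\le T.\tag{7}$$

**Step 3: tracking a $\delta$-solution.** Let $X$ be a $\delta$-solution under a measure $\mathbb P$. Let $u=u(\xi)$ be the control of Lemma 5 with $\rho\equiv\delta$ and $A=4\ell K\delta$. Starting from $Y_0=X_0$ and $\xi(0)=0$, solve
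$$\begin{aligned}
d\xi&=(\sigma-g(Y_t))\,dW-u\,dt,\\
dY&=(f(Y_t)+e+\lambda R+u)\,dt+g(Y_t)\,dW,\qquad R:=X-Y-\zeta-\xi .
\end{aligned}$$
Then $R(0)=0$ and $R'=f(X_t)-f(Y_t)-\lambda R$. While $|\xi|<\delta$, Step 1 gives (6), and therefore
$$|\sigma-g(Y_t)|^2\le2K\delta+2K\ell\delta\le A.$$
By Lemma 5, these bounds and $|\xi|<\delta$ hold on all of $[0,H]$. The same lemma shows that $\eta=g^+(Y_t)(e+\lambda R+u)$ satisfies
$$J:=\mathbb E\int_0^H|\eta|^2dt\le8\Lambda^2\big(128\ell^2K^2T+32\ell K\delta+4T\delta^\alpha\big)\le10^{-4}.$$
This bound is small, but it does not tend to zero with $\delta$.

**Step 4: extrapolating the density.** Let $D$ be the stochastic exponential of $-\int\eta\cdot dW$. Put
$$N=5D-4,\qquad I(t)=\int_0^t\xi\,d(1/N),\qquad \tau=H\wedge\inf\{t:|N(t)-1|=\tfrac12\text{ or }|I(t)|=\delta\}.$$
After $\tau$, set $\eta=0$, freeze $D,N,I,\xi$, and redefine $Y$ to solve (1) with noise $W$. Now $D$ and $N$ are bounded positive martingales starting at 1.

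Write $G=\varphi(Y_H)-P_H\varphi(X_0)$. Under $D(\tau)\mathbb P$, the process $Y$ is an exact solution of (1). Thus $\mathbb E[D(\tau)G]=0$. With $\mathbb P'=N(\tau)\mathbb P$, it follows that
$$\mathbb E'G=-4\,\mathbb EG.\tag{8}$$

We claim that $Y$ is an $L\delta$-solution under $\mathbb P'$. Put $\theta=5D/N=1+4/N\le9$. Since $dN=-N\theta\,\eta\cdot dW$, the process $W'=W+\int\theta\eta\,dt$ is a $\mathbb P'$-Brownian motion. Write $g=g(Y_t)$. On $[0,\tau]$, Itô's formula gives
$$d(1/N)=\frac\theta N\,\eta\cdot dW',\qquad d(\xi/N)=\frac{\sigma-g}{N}\,dW'-\frac uN\,dt+dI .$$
Also,
$$dY=\Big(f(Y_t)-\frac4N(e+\lambda R+u)\Big)dt+g\,dW'.$$
Eliminating $u$, we obtain
$$dY=\Big(f(Y_t)-\frac4N(e+\lambda R)\Big)dt+\Big(g-\frac4N(\sigma-g)\Big)dW'+4\,d\Big(\frac\xi N-I\Big).$$
The drift error is at most $16\delta^{\alpha/2}\le(L\delta)^{\alpha/2}$. The squared diffusion error is at most $64A\le KL\delta$. Finally, $4|\xi/N-I|\le12\delta$. No further error arises after $\tau$. This proves the claim, and (8) gives
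$$|\mathbb EG|\le\tfrac14\Phi(L\delta).\tag{9}$$

**Step 5: the event $F=\{\tau<H\}$.** Since $D\le1.1$, we have
$$\mathbb P\big(|N(\tau)-1|=\tfrac12\big)\le4\,\mathbb E|N(\tau)-1|^2\le121J.$$
Under $\mathbb P'$, the process $I$ is a martingale whose integrand is bounded by $18\delta|\eta|$. Using $\frac12\le N\le\frac32$, we get
$$\mathbb P(|I(\tau)|=\delta)\le2\delta^{-2}\,\mathbb E'|I(\tau)|^2\le972J.$$
Hence $\mathbb P(F)\le1/8$.

Off $F$ we have $|\varphi(X_H)-\varphi(Y_H)|\le m_\varphi(\ell\delta)$. Under $\mathbb P(\cdot\mid F)$, the shifted process $X(\tau+\cdot)$ is a $2\delta$-solution with horizon $H-\tau$, and $Y(\tau+\cdot)$ is an exact solution. Their initial segments are within $\ell\delta$ of each other. So (7), with $\ell\delta$ in place of $\delta$, gives
$$\big|\mathbb E[\varphi(X_H)-\varphi(Y_H);F]\big|\le\mathbb P(F)\big(\Phi(2\delta)+m_\varphi(\ell^2\delta)+\Phi(\ell^2\delta)\big).$$
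Combining these bounds with (9), we find $\delta_1>0$ such that
$$\Phi(\delta)\le m_\varphi(L\delta)+\tfrac12\Phi(L\delta)\qquad\text{for }\delta\le\delta_1 .$$

**Step 6: iteration.** Let $j\ge0$ be the least integer with $L^j\delta>\delta_1$. Then
$$\Phi(\delta)\le[\varphi]_\gamma\,\delta^\gamma\sum_{i\ge0}2^{-i}(3/2)^{i+1}+2^{-j}\operatorname{osc}\varphi ,$$
and $2^{-j}\le L^{-j\gamma}\le(\delta/\delta_1)^\gamma$. This proves (4). Now (5) follows from (7), because $7\ell^\gamma\le11$. ∎

### Proof of Theorem 3(a)

By Section 2, only uniqueness in law needs proof.

First let $f=0$, which satisfies (F) with $\alpha=c=1$. Choose $T\le r$ with $K\Lambda\sqrt T\le\varepsilon_1$. Let $X$ be any weak solution from $x$, and fix $\delta>0$. Let $\tau_n$ be the first time at which $|g(X_t)-g^n(X_t)|^2\ge K\delta$. The set $\{X_t:t\le T\}$ is almost surely compact, so $\mathbb P(\tau_n\le T)\to0$.

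Follow $X$ until $\tau_n$ and the $n$-th mollified equation afterwards. The resulting process is a $\delta$-solution of the mollified equation. By (4), for bounded Lipschitz $\varphi$,
$$\limsup_n|\mathbb E\varphi(X_T)-P^n_T\varphi(x)|\le C_\varphi\delta^\gamma .$$
Since $\delta$ is arbitrary, the law of $X_T$ is determined by $x$. As $T\le r$, so is the law of the path on $[0,T]$. Conditioning at the times $T,2T,\dots$ gives uniqueness on $[0,\infty)$.

For general $f$, stop a solution when $\|X_t\|$ reaches $j$. Until then $g^+f$ is bounded. By Girsanov's theorem, on each finite interval the stopped law is the stopped driftless law weighted by
$$\exp\Big(\int f^{\mathsf T}(gg^{\mathsf T})^{-1}dX-\tfrac12\int f^{\mathsf T}(gg^{\mathsf T})^{-1}f\,dt\Big).$$
It is therefore unique. Let $j\to\infty$. ∎

## 6. Proof of Theorem 1

Both cases of the theorem satisfy (H). Under (H), Theorem 3(a) applies, and compactness gives $P^n_t(x,\cdot)\to P_t(x,\cdot)$ weakly. Write $P=P_{2r}$.

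**Lemma 7.** Assume (H), with no integrability condition on $\omega$.

**(i)** For $\kappa\in(0,1]$, $\|x-y\|\le\delta\le\delta_0/2$ and bounded uniformly continuous $\varphi$,
$$|P\varphi(x)-P\varphi(y)|\le m_\varphi(\kappa\delta)+\Big(\frac{8\Lambda\sqrt r\,\omega(2\delta)}\kappa+C\sqrt\delta\Big)\operatorname{osc}\varphi .$$

**(ii)** For every nonempty open set $O\subset\mathcal C$, the function $P(\cdot,O)$ is bounded away from zero on bounded sets.

*Proof.* (i) It suffices to treat the mollified equations. Let $X$ solve the equation from $x$. Let $Y$ solve it from $y$, with the same noise and the extra drift $u(t,X(t)-Y(t))$ of Lemma 5. Here $A=2\delta\omega(2\delta)$, and $\rho$ decreases linearly from $2\delta$ to $\kappa\delta$ on $[0,r]$ and is constant on $[r,2r]$.

By (H), Lemma 5 applies to $Z=X-Y$. It gives $\|X_{2r}-Y_{2r}\|\le\kappa\delta$ and
$$\mathbb E\int_0^{2r}|u|^2dt\le64r\,\omega(2\delta)^2\kappa^{-2}+C\delta.$$
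Now apply the Girsanov bound of Section 2, with $|\eta|\le2\Lambda|u|$.

(ii) Choose a closed ball in $O$, of radius $\varepsilon$, whose centre $y$ is a Lipschitz path. Define $h$ on $[0,2r]$ by $h_{2r}=y$, $h(0)=x(0)$, and linear interpolation on $[0,r]$. Let $Y$ solve the mollified equation from $x$ with the extra drift $-u(t,Y(t)-h(t))$, where $\rho\equiv\varepsilon$.

Lemma 5 applies to $Z=Y-h$, with a constant $A$ that is uniform in $n$ and in $x$ from a bounded set. Thus $Y_{2r}$ lies in the ball almost surely, and the control has uniformly bounded energy. So $P_{2r}^n(x,\cdot)$ gives the ball uniformly positive mass. Since the ball is closed, the bound passes to the weak limit. ∎

**Contraction in case (a).** Take $\gamma,\varepsilon_1$ from Section 5, and put
$$\kappa=16^{-2/\gamma},\qquad \varepsilon_0=\min(\varepsilon_1/\sqrt2,\ \kappa/1500).$$
Apply (5) with $T=2r$ to the mollified equations and let $n\to\infty$. This gives hypothesis (i) of Theorem 4 with $B=11$. Lemma 7(i), with $\omega(s)=K+2C_fs^\alpha$, gives hypothesis (ii) for small $\delta$, because $8/1500<1/176$. Therefore $d_*$ is contracting for $P$.

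Bounded sets are $d_*$-small: couple independently, and apply Lemma 7(ii) to a ball of $d_*$-diameter at most $1/2$. Given a Lyapunov function as in the statement, the weak Harris theorem now yields $\mu$ and (3). For $t=jt_1+t'$ with $0\le t'<t_1$, we get
$$d_*(P_t(x,\cdot),\mu)\le2^{-j}\,\tilde d(P_{t'}(x,\cdot),\mu)\le2^{-j}\big(1+P_{t'}V(x)+\mu(V)\big)^{1/2}.$$
Since $\mu(V)\le K_V$, this is the stated rate.

**Equicontinuity.** Let $\varphi$ be bounded and Lipschitz, and put $\varphi_j=P_{2rj}\varphi$. We claim that $(\varphi_j)$ is equicontinuous. In case (a) this holds because $P$ does not expand $d_*$. In case (b), iterating Lemma 7(i) with $\kappa=1/2$ gives
$$m_{\varphi_j}(\delta)\le m_\varphi(\delta)+C\operatorname{osc}\varphi\sum_{i\ge0}\big(\omega(2^{1-i}\delta)+\sqrt{2^{-i}\delta}\big).$$
The right side tends to zero with $\delta$, by the integrability assumption on $\omega$.

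**Uniqueness and convergence.** Let $\mu$ be invariant. Then
$$\int\operatorname{Var}_{P(x,\cdot)}(\varphi_j)\,\mu(dx)=\mu(\varphi_j^2)-\mu(\varphi_{j+1}^2)\longrightarrow0,$$
because these nonnegative terms have a finite sum. By Arzelà–Ascoli, every subsequence of $(\varphi_j)$ has a further subsequence that converges, uniformly on compact sets, to a bounded continuous $\psi$. By dominated convergence, $\operatorname{Var}_{P(x,\cdot)}(\psi)=0$ for some $x$. The measure $P(x,\cdot)$ has full support by Lemma 7(ii). So $\psi$ is constant, and the constant is $\mu(\varphi)$.

Hence $\varphi_j\to\mu(\varphi)$ uniformly on compact sets. Since $\{P_t(x,\cdot):t\le2r\}$ is tight, $P_t\varphi(x)\to\mu(\varphi)$ for every $x$. This also shows that $\mu$ is unique. ∎

## 7. Proof of Theorem 2

The volatility will carry infinitely many signals $b_j\in[-1,1]$, on carriers $c_j$ of increasing frequency and decreasing amplitude. Exponent $1/2$ is just enough to read each partial sum $b_1+\dots+b_k$ from the path with an error of order one, uniformly in $k$. The equation reads the $(k+M)$-th partial sum and retransmits it as the $k$-th. If the signals have a common bias, this shift gains an amount of order $M$, which outweighs the reading errors.

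### 7.1 The coefficient

Fix a smooth probability density $w$ supported in $[\frac14,\frac34]$, and write $(w*F)(t)=\int w(s)F(t-s)\,ds$. Let $\operatorname{clip}$ be the projection of $\mathbb R$ onto $[-1,1]$. For integers $n\ge0$, $M\ge1$ and $j\ge1$, put
$$q_j=2^{n+j},\qquad a_j=q_j^{-5},\qquad\nu_j=q_j^4 .$$
In this section, constants $C$ depend only on $w$.

For a continuous real path $S$, define the carriers and the volatility estimators by
$$z_j(t)=\int e^{i\nu_j(t-s)}w(t-2-s)\,dS(s),\qquad c_j=\frac{\operatorname{Re}z_j}{(|z_j|^2+q_j^{-2})^{1/2}},$$
$$v_k(t)=\sqrt{\pi/2}\;a_k^{-1}\,|S(t)-S(t-a_k^2)| .$$
The integral defining $z_j$ is understood by integration by parts. For $j\le k$, define the readings
$$\hat b_{j,k}=\operatorname{clip}\Big(\frac{2a_j^{-1}\,w*(c_jv_k)}{\max(1,\frac12w*v_k)}\Big),\qquad \hat H_k=\sum_{j=1}^{k+M}\hat b_{j,k+M}.$$
Finally, put
$$H_0=0,\qquad H_k=\operatorname{median}\big(H_{k-1}-1,\ \hat H_k,\ H_{k-1}+1\big),\tag{10}$$
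$$b_k(t)=\big(w*(H_k-H_{k-1})\big)(t-5),\qquad\sigma=1+\sum_{k\ge1}a_kb_kc_k.\tag{11}$$

We have $|b_k|,|c_k|\le1$, $|b_k'|+|b_k''|\le C$, and $|\sigma-1|\le2^{-5n}/31$. The value $H_k(t)$ depends only on the increments of $S$ in $[t-4,t]$, and $\sigma(t)$ depends only on those in $[t-10,t-2]$. All the definitions commute with time shifts.

For $x\in C([-10,0],\mathbb R)$, let $g(x)$ and $h(x)$ be the values of $\sigma(0)$ and $H_1(0)$ for the path
$$S(s)=x(s)+\int_{-10}^sx(s')\,ds'.$$

**Hölder continuity.** We compute Lipschitz constants with respect to the supremum norm of $S$. They are at most $C\nu_j$ for $z_j$, at most $C\nu_jq_j=C/a_j$ for $c_j$, and at most $C/a_k$ for $v_k$.

For $|c|\le1$ and $v\ge0$, the ratio $w*(cv)/\max(1,\frac12w*v)$ has absolute value at most 2. It changes by at most $2\|c-\tilde c\|+2\|v-\tilde v\|$ when $(c,v)$ is replaced by another such pair $(\tilde c,\tilde v)$. Hence $\hat b_{j,k}$ has Lipschitz constant at most $C/(a_ja_k)$, and $\hat H_k$ has constant at most $C_Ma_k^{-2}$.

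The median is 1-Lipschitz for the maximum norm. By induction, the same bound $C_Ma_k^{-2}$ holds for $H_k$. So the $k$-th term of $\sigma$ is bounded by $a_k$ and has Lipschitz constant at most $C_M/a_k$, after enlarging $C_M$. Since $(a_k)$ is geometric,
$$|g(x)-g(y)|\le\sum_k\min\big(2a_k,\ 11C_M\|x-y\|/a_k\big)\le C'_M\|x-y\|^{1/2},\tag{12}$$
with $C'_M$ independent of $n$.

### 7.2 Two solutions and their reading errors

Fix a sign $\pm$. Set $S=0$ on $(-\infty,0]$, and let $dS=\sigma\,dW$ for $t\ge0$. Here $\sigma$ is given by (11), with one modification: we impose $H_k(t)=\pm k$ for $t\le5$, and use (10) only for $t>5$. The value $\sigma(t)$ is $\mathcal F_{t-2}$-measurable, so $S$ is constructed step by step.

**Lemma 8.** For $t>5$ and $j\le k$,
$$\mathbb E\Big[\,|\hat b_{j,k}(t)-(w*b_j)(t)|\ \Big|\ \mathcal F_{t-5}\Big]\le C\big(a_k/a_j+q_j^{-1}\big)\le C\big(2^{j-k}+2^{-j}\big).$$

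*Proof.* Write $\mathbb E_*=\mathbb E[\cdot\mid\mathcal F_{t-5}]$. All convolutions in this proof are evaluated at $t$.

*The carriers.* For $s\in[t-2,t]$, put
$$A_j(s)=e^{-i\nu_js}z_j(s)=\int e^{-i\nu_ju}w(s-2-u)\sigma(u)\,dW(u),\qquad B_j=\frac{A_j}{(|A_j|^2+q_j^{-2})^{1/2}} .$$
Then $c_j(s)=\operatorname{Re}(e^{i\nu_js}B_j(s))$ and $|B_j|\le1$. The stochastic integral involves only times after $t-5$, and derivatives in $s$ fall only on $w$. So Itô's isometry gives $\mathbb E_*(|A_j'|^2+|A_j''|^2)\le C$. By the chain rule,
$$\mathbb E_*|B_j'|^2+\mathbb E_*|B_j''|\le Cq_j^2 .\tag{13}$$
In particular,
$$\mathbb E_*|\sigma'(s)|\le C\sum_la_l(\nu_l+q_l+1)\le C.\tag{14}$$

Given $\mathcal F_{s-3}$, the variable $\operatorname{Re}z_j(s)$ is centred Gaussian with variance at least
$$\tfrac14\int\cos^2(\nu_j(2+u))\,w(u)^2du.$$
This integral is positive and continuous in $\nu_j$, and it has a positive limit as $\nu_j\to\infty$. So the conditional density of $\operatorname{Re}z_j(s)$ is bounded by $C$, and
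$$\mathbb E_*\big(1-|B_j(s)|^2\big)\le C\int_{\mathbb R}\frac{q_j^{-2}}{y^2+q_j^{-2}}\,dy\le C/q_j .\tag{15}$$

*Separating the signals.* Expand $2a_j^{-1}w*(c_j\sigma)$ using (11) and
$$2c_lc_j=\operatorname{Re}\big(e^{i(\nu_l+\nu_j)s}B_lB_j+e^{i(\nu_l-\nu_j)s}B_l\overline{B_j}\big).$$
The only term of frequency zero is $w*(b_j|B_j|^2)$. Every other term with index $l$ has frequency at least $\frac12\max(q_l,q_j)^4$ in absolute value.

Integrate each such term by parts twice. There are no boundary terms, because $w$ has compact support. By (13), the $\mathbb E_*$-mean of its absolute value is at most
$$C\,\frac{a_l}{a_j}\,\max(q_l,q_j)^{2-8}\le C\,\frac{a_l}{q_j}.$$
In the same way, $\mathbb E_*|2a_j^{-1}w*c_j|\le C/q_j$. Summing over $l$ and using (15), we obtain
$$\mathbb E_*\big|2a_j^{-1}w*(c_j\sigma)-w*b_j\big|\le C/q_j.\tag{16}$$

*Estimating the volatility.* Given $\mathcal F_{t-2}$, the function $\sigma$ is deterministic on $[t-2,t]$. So for $s\in[t-1,t]$, the variable $v_k(s)$ has conditional mean
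$$\bar\sigma(s)=\Big(a_k^{-2}\int_{s-a_k^2}^s\sigma^2\Big)^{1/2}$$
and bounded conditional variance. Its values at times more than $a_k^2$ apart are conditionally independent. Therefore, for $\chi=1$ and for $\chi=c_j$, which is $\mathcal F_{t-2}$-measurable on $[t-1,t]$,
$$\mathbb E_*|w*(\chi(v_k-\bar\sigma))|\le Ca_k.$$
By (14), $\mathbb E_*|\bar\sigma(s)-\sigma(s)|\le Ca_k^2$. Since $\bar\sigma\le3/2$, it follows that
$$\mathbb E_*|w*(c_jv_k)-w*(c_j\sigma)|\le Ca_k,\qquad\mathbb P(w*v_k>2\mid\mathcal F_{t-5})\le Ca_k .$$

On $\{w*v_k\le2\}$, the denominator in $\hat b_{j,k}$ equals 1, and clipping cannot increase the distance to $w*b_j\in[-1,1]$. On the complementary event the error is at most 2. Together with (16), this proves the lemma. ∎

Put $\mathcal E_k(t)=\sum_{j\le k}|\hat b_{j,k}(t)-(w*b_j)(t)|$. For any integer $p\ge0$, the first $p$ and last $p$ terms contribute at most $4p$. By Lemma 8, the sum of the others has conditional mean at most $C2^{-p}$. So
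$$\mathbb P(\mathcal E_k(t)>4p+1\mid\mathcal F_{t-5})\le C2^{-p}.$$
Since $e^{1/2}<2$, we conclude that for $t>5$
$$\mathbb E\big[e^{\mathcal E_k(t)/8}\mid\mathcal F_{t-5}\big]\le C_1,\tag{17}$$
where $C_1$ does not depend on $k$, $t$, $n$, $M$ or the sign.

### 7.3 The sign is never forgotten

Fix $M$ such that $C_1e^{-M/16}\le1-e^{-1/16}$. By (12), this fixes $K_0$. Then choose $n$ with $2^{-5n}/31\le\varepsilon$.

For the process with sign $+$, we claim that
$$u_k(t):=\mathbb E\exp\big(\tfrac18(k/2-H_k(t))\big)\le1\qquad\text{for all }k\ge0\text{ and all }t.\tag{18}$$
This is clear for $t\le5$, and $u_0\equiv1$. Let $t>5$, and suppose that (18) holds at all times up to $t-5$. By telescoping,
$$\bar H:=\sum_{j\le k+M}(w*b_j)(t)=(w*w*H_{k+M})(t-5).$$
This variable is $\mathcal F_{t-5}$-measurable, and $\hat H_k(t)\ge\bar H-\mathcal E_{k+M}(t)$. By (17) and Jensen's inequality,
$$\mathbb E\exp\big(\tfrac18(k/2-\hat H_k(t))\big)\le C_1e^{-M/16}\,(w*w*u_{k+M})(t-5)\le1-e^{-1/16}.$$
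By (10), $H_k\ge\min(\hat H_k,H_{k-1}+1)$. Hence
$$u_k(t)\le1-e^{-1/16}+e^{-1/16}u_{k-1}(t).$$
Induction on $k$, and then on time intervals of length 5, proves (18).

Taking $k=1$ and using Jensen's inequality again gives $\mathbb EH_1(t)\ge\frac12$ for all $t$. For the process with sign $-$, the same argument applies to $-H_k$, because $H_k\le\max(\hat H_k,H_{k-1}-1)$. It gives $\mathbb EH_1(t)\le-\frac12$ for all $t$.

### 7.4 Conclusion

The value $g(x)$ depends only on $x|_{[-10,-2]}$. So the equation of Theorem 2 has unique strong solutions, by the method of steps. It is Feller by Theorem 3(a), and $P_{20}(x,\cdot)$ has full support by Lemma 7(ii). Every solution satisfies
$$X(t)=e^{-t}X(0)+\int_0^te^{s-t}g(X_s)\,dW(s),$$
and $g$ is bounded. Hence $\|x\|^2$ is a Lyapunov function.

For each sign, define $X^\pm$ by $X^\pm=0$ on $(-\infty,0]$ and $dX^\pm=-X^\pm dt+dS$. For $t\ge11$ we have $\sigma(t)=g(X^\pm_t)$ and $H_1(t)=h(X^\pm_t)$. Thus $X^\pm$ solves the equation from time 11 onwards.

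Since $\sigma$ is bounded, Kolmogorov's criterion shows that the laws of $X_t^\pm$, $t\ge11$, are tight. By the Krylov–Bogoliubov argument, their time averages have limit points $\mu_\pm$ that are invariant. The function $h$ is bounded and continuous, so
$$\mu_+(h)\ge\tfrac12,\qquad\mu_-(h)\le-\tfrac12 .$$
Hence $\mu_+\ne\mu_-$. ∎

## 8. Proof of Theorem 3(b)

Keep $w$ and $\operatorname{clip}$ from Section 7; the other symbols are redefined. Choose $Q\ge2\max w$ with $Q^{1-2\beta}>8$. For $k\ge1$, put
$$a_k=Q^{-k},\qquad h_k=8^{-k}a_k^2,\qquad w_k(t)=w(2^kt-1).$$
The function $w_k$ is supported in the middle half of $I_k=[2^{-k},2^{1-k}]$. For $x\in C([-2,0],\mathbb R)$, define
$$v_k(x,s)=\sqrt{\pi/(2h_k)}\;\big(|x(s)-x(s-h_k)|\wedge1\big),$$
$$b_k(t,x)=\operatorname{clip}\Big(2^{k+1}a_k^{-1}\int_{-1}^0w_k(t+s)\,(v_k(x,s)-1)\,ds\Big),$$
$$g(x)=1+\sum_{k\ge1}a_k\,w_k(x(-2))\,b_{k+1}(x(-2),x).$$

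The $w_k$ have disjoint supports, so $|g-1|\le\frac12$. The function $b_k$ is Lipschitz in $(t,x)$ with constant at most $C2^ka_k^{-1}h_k^{-1/2}\le C8^ka_k^{-2}$. So the $k$-th term of $g$ is bounded by $Ca_k$ and has Lipschitz constant at most $C_Q8^k/a_k$. Its $\beta$-Hölder seminorm is therefore at most $C_Q8^ka_k^{1-2\beta}$, which is summable. Thus $g$ is $\beta$-Hölder.

Take the initial segment $x(s)=s+2$. Then $X_t(-2)=t$ for $t\le1$. For $t\in[2^{1-k},1]$, the number $b_k(t,X_t)$ does not depend on $t$. It is a continuous function of $X|_{I_k}$, which we call $b_k$. On $I_k$ the volatility equals $1+a_kw_k(t)b_{k+1}$, and it is deterministic given $\mathcal F_{2^{-k}}$.

Condition on $\mathcal F_{2^{-k}}$. For $s\in\operatorname{supp}w_k$, the estimator $v_k(X,s)$ has mean $1+a_kw_k(s)b_{k+1}+O(h_k)$ and bounded variance. Its values at times more than $h_k$ apart are independent. So the argument of $\operatorname{clip}$ in $b_k$ equals $2b_{k+1}\int w^2$, up to an error whose $L^1$ norm is at most
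$$Ca_k^{-1}(2^kh_k)^{1/2}=C2^{-k}.$$
Since $\int w^2\ge1$, on the event $\{|b_{k+1}|=1\}$ we have
$$\mathbb P(b_k\ne b_{k+1}\mid\mathcal F_{2^{-k}})\le C2^{-k}.$$

Let $X^{n,\pm}$ have volatility 1 on $[0,2^{-n}]$ and volatility $1\pm a_nw_n$ on $I_n$, and let it solve the equation afterwards. The preceding estimate gives $\pm\mathbb E\,b_k(X^{n,\pm})\ge1-C2^{-k}$ for all $k\le n$.

These processes are tight, and their volatility differs from $g(X^{n,\pm}_t)$ by at most $Ca_n$. Their limit points $X^\pm$ are therefore weak solutions with the same initial segment. They satisfy $\pm\mathbb E\,b_k(X^\pm)\ge1-C2^{-k}$ for every $k$, so their laws differ. ∎
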